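\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Petrovskii's problem for Navier--Stokes]{Petrovskii's problem\\ for the Stokes and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the no-slip problem for the Stokes and Navier--Stokes equations in a space-time domain whose sections shrink to a point. A formal analysis by Galaktionov and Maz'ya predicted that the regularity of the vertex is governed by Petrovskii's criterion for the heat equation. We disprove this prediction: the velocity tends to zero at flat vertices, and at the vertex of every family of shrinking balls. The result covers all Stokes flows and all planar Navier--Stokes flows of finite energy, and all three-dimensional Navier--Stokes flows in the Serrin class, in particular the bounded ones. For balls, Petrovskii's test in dimension $d+2$ turns out to be necessary and sufficient for the vanishing of the vorticity.
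\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to decide whether the velocity of a viscous incompressible fluid must vanish at the top of a space-time domain that closes up at a point. For the heat equation the answer depends on the shape of the domain, through a classical test of Petrovskii. We show that for a fluid this test says nothing about the velocity, and that it reappears in a higher dimension as a test for the vorticity.

Let $d\in\{2,3\}$. We consider the system
\begin{equation}\label{NS}
\partial_tu-\Delta u+\kappa\,(u\cdot\nabla)u+\nabla\pi=0,\qquad \dv u=0\qquad\text{in }Q,
\end{equation}
with $u=0$ on the lateral boundary. Here $\kappa=0$ (Stokes) or $\kappa=1$ (Navier--Stokes), and
$$Q=\{(x,t): -1<t<0,\ x\in\Omega(t)\},\qquad \Omega(t)=\{x\in\R^d:\rho(x)<R(t)\}.$$
The function $R:[-1,0)\to(0,\infty)$ is continuous and nonincreasing, and $R(t)\to0$ as $t\to0$. The function $\rho$ satisfies, for some $K\ge1$,
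\begin{equation}\label{rho}
|\rho(x)-\rho(y)|\le|x-y|,\qquad K^{-1}|x|\le\rho(x)\le|x|\qquad(x,y\in\R^d).
\end{equation}
The origin of $\R^{d+1}$ is the \emph{vertex} of $Q$. The choice $\rho(x)=|x|$ gives shrinking balls. Up to a constant factor in $R$, one also obtains $\Omega(t)=R(t)G$ for any bounded open set $G$ that is star-shaped with respect to a ball centered at $0$.

Vector fields are extended by zero outside their domains, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. For an open set $D$, we denote by $H(D)$ and $V(D)$ the closures in $L^2$ and in $H^1$ of the solenoidal fields in $C_c^\infty(D)$. A \emph{weak solution} is a field $u\in L^\infty(-1,0;L^2)\cap L^2(-1,0;H^1)$, with $u(t)\in V(\Omega(t))$ for a.e.\ $t$, which satisfies \eqref{NS} when tested with solenoidal fields in $C^\infty_c(Q)$. We put $N=\|u\|_{L^\infty(-1,0;L^2)}$ and $\omega=\curl u$. We work under the Ladyzhenskaya--Prodi--Serrin condition
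\begin{equation}\label{S}
\kappa u\in L^q(-1,0;L^p)\quad\text{for some } d<p\le\infty,\quad \frac2q+\frac dp=1.
\end{equation}
This condition is void for the Stokes system. It holds for every weak solution if $d=2$, with $p=q=4$, and for every bounded weak solution if $d=3$.

Our main result reads as follows.

\begin{theorem}\label{main}
Assume one of the following conditions, and define $\alpha_0>0$ accordingly:
\begin{itemize}
\item[$(a)$] the vertex is flat, i.e.\ $R(t)/\sqrt{-t}\to\infty$ as $t\to0$; then $\alpha_0=1$;
\item[$(b)$] $K<\frac{d+2}{d}$; then $\alpha_0=\frac{d+2}{2K}-\frac d2$;
\item[$(c)$] $d=2$ and $\rho$ is a norm; then $\alpha_0=\frac{\pi}{\sqrt8}-1$.
\end{itemize}
Let $u$ be a weak solution satisfying \eqref{S}, and let $0<\alpha<\alpha_0$. Then, for a.e.\ $t\in(-\frac14,0)$,
\begin{equation}\label{decay}
R(t)^{-d/2}\|u(t)\|+\operatorname*{ess\,sup}_{\rho(x)\le R(t)/2}|u(x,t)|\le C\,N\,R(t)^{\alpha}.
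\end{equation}
The constant $C$ depends only on $\alpha,\rho,R,p$ and on an upper bound for the norm in \eqref{S}.
\end{theorem}

In particular $u(0,t)\to0$. For balls, case $(b)$ applies with $\alpha_0=1$ and with no condition on $R$. If the sections are smooth and do not collapse too abruptly, the convergence is uniform.

\begin{corollary}\label{unif}
In Theorem \ref{main}, suppose also that $\rho$ is positively homogeneous, that $G=\{\rho<1\}$ has smooth boundary, that $R\in C^1[-1,0)$, and that
\begin{equation}\label{slow}
R^{1+\eps}R'\ \text{ is bounded for every }\eps>0.
\end{equation}
Then $u$ is continuous on $\R^d\times(-1,0)$, and $\sup_{\Omega(t)}|u(\cdot,t)|=O(R(t)^\alpha)$ as $t\to0$ for every $\alpha<\alpha_0$. Hence the vertex is regular: $u(x,t)\to0$ as $(x,t)\to(0,0)$ in $Q$.
\end{corollary}

Our last result concerns the classical backward paraboloids
\begin{equation}\label{parab}
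\Omega(t)=\{|x|<R(t)\},\qquad R(t)=\sqrt{-t}\,\varphi(t).
\end{equation}
Here $R$ is as above, $\varphi\in C^1[-1,0)$ is nondecreasing, and $\varphi(t)=O(|t|^{-\eps})$ for every $\eps>0$. We set
$$I_n=\int_{-1}^0\varphi(t)^n\,e^{-\varphi(t)^2/4}\,\frac{dt}{|t|}.$$

\begin{theorem}\label{vort}
Let $Q$ be given by \eqref{parab}, and let $\kappa\in\{0,1\}$. Every weak solution satisfying \eqref{S} tends to zero at the vertex. Moreover:
\begin{itemize}
\item[$(i)$] if $I_{d+2}=\infty$, then $\omega(0,t)\to0$ as $t\to0$ for every such solution;
\item[$(ii)$] if $I_{d+2}<\infty$, then there is a bounded weak solution, with smooth compactly supported initial value, such that $\liminf_{t\to0}|\omega(0,t)|>0$.
\end{itemize}
\end{theorem}

Let us compare these statements with what was known. For the heat equation in $\R^n$, the vertex of \eqref{parab} is regular if and only if $I_n=\infty$. This is due to Petrovskii \cite{P} for $n=1$ and, in probabilistic form, to Dvoretzky and Erd\H{o}s \cite{DE} for all $n$. The threshold is $\varphi\sim2\sqrt{\log\log(1/|t|)}$. Arbitrary domains were treated by Evans and Gariepy \cite{EG}, and recent extensions to other scalar equations can be found in \cite{AP,Ga,JKL}.

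The Navier--Stokes equations in non-cylindrical domains have been studied since the 1960s (see, e.g., \cite{FS}), but for sections that do not degenerate. Galaktionov and Maz'ya \cite{GM} pointed out that the regularity of a characteristic vertex had remained open. By a matched asymptotic analysis, which they present as formal, they concluded that Petrovskii's criterion applies to the Stokes and Navier--Stokes equations as it does to the heat equation. We know of no earlier proof or disproof of this conclusion. Our results show that it is false, already for the Stokes system in balls. For instance, suppose that near $t=0$
$$\varphi(t)^2=4\log\log\tfrac1{|t|}+c\log\log\log\tfrac1{|t|}.$$
Then the vertex is regular for the heat equation only if $c\le2d+4$. The velocity vanishes there for every $c$, and the vorticity is forced to vanish exactly when $c\le 2d+8$. Informally, Petrovskii's phenomenon is carried by the constant solutions, and a constant velocity is a gradient, which the pressure can remove.

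Two limitations should be stated. For $d=3$ and $\kappa=1$, condition \eqref{S} is an assumption. We verify it for small data when $\alpha_0=1$ in the setting of Corollary \ref{unif} (Lemma \ref{small}), but we do not exclude blow-up for large data. What we prove is that a solution which fails to vanish at the vertex must be unbounded. Also, we leave open the case of non-flat vertices whose sections satisfy neither $(b)$ nor $(c)$.

The proof rests on a Gaussian monotonicity formula in which the pressure does not appear. Weighted energy estimates of this kind go back to Gaffney \cite{Gaf}. They do not apply directly to \eqref{NS}, since multiplication by a weight destroys solenoidality; see the discussion in \cite{To}. We therefore replace multiplication by $\rho$ with the self-adjoint operator whose spectral projections are the Helmholtz projections of the sets $\{\rho<r\}$. Such families of projections, and their relation with the curl, were developed by Belishev, Glasman and Demchenko for inverse problems for Maxwell's equations \cite{BG,De,BD}. Our Lemma \ref{comm} is a variant of their intertwining property, and we prove it in the form we need. The decay exponent is then supplied by the sharp uncertainty principle for solenoidal fields of Cazacu, Flynn and Lam \cite{CFL} and of Hamamoto \cite{Ha}.

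The plan is the following. Section \ref{proj} deals with the nested projections, and Section \ref{uncert} with the uncertainty principle. The monotonicity formula is proved in Section \ref{mono} and is used in Section \ref{vertex} to prove Theorem \ref{main}. Sections \ref{lateral} and \ref{test} contain the proofs of Corollary \ref{unif} and Theorem \ref{vort}.

\section{Properties of nested Helmholtz projections}\label{proj}

We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$ and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. When forming curls and cross products, we regard planar fields as spatial fields with zero third component. Recall that $\|\nabla v\|^2=\|\curl v\|^2+\|\dv v\|^2$, and that $v\in L^2(\R^d)$ belongs to $H^1$ as soon as the right-hand side is finite.

We call \emph{level function} any $1$-Lipschitz function $\gamma:\R^d\to[0,\infty)$ that tends to infinity at infinity. Put $D_r=\{\gamma<r\}$, and let $P_r=P_r^\gamma$ be the orthogonal projection of $L^2$ onto $H(D_r)$. Since $v-P_rv$ is orthogonal to the curls of test fields supported in $D_r$, we have
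\begin{equation}\label{basic}
\curl P_rv=\curl v\ \text{ in }D_r,\qquad\text{and also}\qquad \|P_rv\|\le\|v\|_{L^2(D_r)}.
\end{equation}
The family $(P_r)$ is increasing and strongly left continuous. Moreover $P_0=0$, and $P_r$ tends to the identity on $H(\R^d)$ as $r\to\infty$. Hence there is a self-adjoint operator $X=X_\gamma\ge0$ on $H(\R^d)$ such that $P_r=\mathbf 1_{[0,r)}(X)$.

Let $v\in H(D_\ell)$ for some $\ell>0$. For every continuous $g$, the field $g(X)v$ is well defined and lies in $H(D_\ell)$. If $g\in C^1[0,\infty)$, then
\begin{equation}\label{layer}
\langle g(X)v,v\rangle=g(0)\|v\|^2+\int_0^\infty g'(r)\big(\|v\|^2-\|P_rv\|^2\big)\,dr .
\end{equation}
The same formula holds for $\langle g(\gamma)v,v\rangle$, with $\|v\|_{L^2(D_r)}$ in place of $\|P_rv\|$. Applying both formulas to $g^2$ and using \eqref{basic}, we get
\begin{equation}\label{order}
\|g(\gamma)v\|\le\|g(X)v\|\qquad\text{if $g\in C^1$ is nonnegative and nondecreasing.}
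\end{equation}

The next lemma says that $g(X)$ obeys the same product rule as multiplication by $g(\gamma)$.

\begin{lemma}\label{comm}
Let $v\in V(D_\ell)$. There is a field $\Theta\in L^2$, vanishing outside $D_\ell$, with the following properties. For every continuous $g$,
\begin{equation}\label{theta}
\|g(\gamma)\Theta\|\le\|g(X)v\|.
\end{equation}
For every $g\in C^1[0,\infty)$, the field $g(X)v$ belongs to $V(D_\ell)$, and
\begin{equation}\label{product}
\curl\big(g(X)v\big)=g(\gamma)\curl v+g'(\gamma)\,\Theta .
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\mathbb N$ put $h=\ell/n$ and $r_j=jh$. For $0\le j<n$ put
$$S_j=D_{r_{j+1}}\setminus D_{r_j},\qquad \chi_j=\min\{1,h^{-1}(r_{j+1}-\gamma)_+\},\qquad p_j=P_{r_{j+1}}v.$$
By \eqref{basic}, $\|p_j\|_{L^2(D_{r_j})}\ge\|P_{r_j}p_j\|=\|P_{r_j}v\|$. Therefore
\begin{equation}\label{shell}
\|p_j\|_{L^2(S_j)}\le\|(P_{r_{j+1}}-P_{r_j})v\|.
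\end{equation}
The fields $\Theta_n=\sum_j\mathbf 1_{S_j}\nabla\gamma\times p_j$ thus satisfy
$$\|g(\gamma)\Theta_n\|^2\le\sum_j\max_{[r_j,r_{j+1}]}g^2\ \|(P_{r_{j+1}}-P_{r_j})v\|^2\longrightarrow\|g(X)v\|^2$$
for every continuous $g$. In particular they are bounded in $L^2$. Let $\Theta$ be the weak limit of a subsequence. It does not depend on $g$, and it satisfies \eqref{theta}.

Now let $g\in C^1$, put $c_j=g(r_j)-g(r_{j+1})$, and consider
$$v_n=g(\ell)v+\sum_jc_j\chi_jp_j.$$
If the factors $\chi_j$ are omitted, summation by parts turns this expression into $\sum_jg(r_j)(P_{r_{j+1}}-P_{r_j})v$, which converges to $g(X)v$. The field $(1-\chi_j)p_j$ vanishes outside $S_j$. So, by \eqref{shell}, omitting the factors causes an error of norm at most $\max_j|c_j|\,\|v\|$. Hence $v_n\to g(X)v$ in $L^2$.

Approximating $\chi_j$ by the functions $(\chi_j-\eps)_+$, which have compact support in $D_{r_{j+1}}$, we obtain from \eqref{basic}
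$$\curl(\chi_jp_j)=\chi_j\curl v-h^{-1}\mathbf 1_{S_j}\nabla\gamma\times p_j\qquad\text{in }\R^d.$$
Consequently $\curl v_n=g_n(\gamma)\curl v+g_n'(\gamma)\Theta_n$, where $g_n$ is the piecewise linear interpolant of $g$ at the nodes $r_j$ and $g_n'$ is its right derivative. Since $g_n\to g$ and $g_n'\to g'$ uniformly on $[0,\ell)$, formula \eqref{product} follows.

As $g(X)v$ is solenoidal, \eqref{theta} and \eqref{product} give
\begin{equation}\label{H1}
\|g(X)v\|_{H^1}\le C\|g\|_{C^1[0,\ell]}\|v\|_{H^1}.
\end{equation}
If $v$ is a test field, then $v\in H(D_{\ell'})$ for some $\ell'<\ell$. Then $g(X)v$ has compact support in $D_\ell$, and mollification shows that it lies in $V(D_\ell)$. The general case follows from \eqref{H1} by density.
\end{proof}

For $\tau>0$ and $v\in H(\R^d)$ we define the \emph{Gaussian energy}
\begin{equation}\label{Phi}
\Phi_\gamma(\tau,v)=\big\langle e^{-X^2/4\tau}v,v\big\rangle=\int_0^\infty\frac{r}{2\tau}\,e^{-r^2/4\tau}\,\|P_rv\|^2\,dr.
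\end{equation}
From this formula we read that
\begin{equation}\label{Phi1}
e^{-r^2/4\tau}\|P_rv\|^2\le\Phi_\gamma(\tau,v)\le\|v\|^2.
\end{equation}
If $\gamma_1\le k\gamma_2$ for some $k>0$, then $\{\gamma_2<r\}\subseteq\{\gamma_1<kr\}$, and so
\begin{equation}\label{Phi2}
\Phi_{\gamma_2}(\tau,v)\le\Phi_{\gamma_1}(k^2\tau,v).
\end{equation}

\section{The uncertainty principle for solenoidal fields}\label{uncert}

We recall that, for $d=2,3$, every solenoidal field $z\in H^1(\R^d)$ with $|x|z\in L^2$ satisfies
\begin{equation}\label{HUP}
\|\nabla z\|\ \big\||x|z\big\|\ge\frac{d+2}{2}\,\|z\|^2.
\end{equation}
For $d=3$ this is \cite[Theorem 1.1]{Ha}. For $d=2$ it is \cite[Theorem 2.1]{CFL}. It is stated there for fields with a Schwartz stream function, and it extends to our class by truncation, with a Bogovskii correction on the annuli $\{r<|x|<2r\}$, and mollification. Without the constraint $\dv z=0$ the best constant is $d/2$. The gap between the two constants is the source of the decay in Theorem \ref{main}.

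Given a level function $\gamma$, put
$$\cE_\tau(z)=\|\nabla z\|^2+\frac{\|X z\|^2}{16\tau^2}.$$
We say that $\gamma$ \emph{has exponent $\mu$ at scale $\tau$} if
\begin{equation}\label{expo}
2\,\cE_\tau(z)\ge\frac\mu\tau\,\|z\|^2\qquad\text{for all }z\in\bigcup_{\ell>0}V(D_\ell).
\end{equation}

\begin{lemma}\label{exponents}
\begin{itemize}
\item[$(i)$] If $\gamma(x)\ge|x|/K$, then $\gamma$ has exponent $\frac{d+2}{2K}$ at all scales.
\item[$(ii)$] If $d=2$ and $\gamma$ is a norm with $\max_{|x|=1}\gamma=1$, then $\gamma$ has exponent $\pi/\sqrt8$ at all scales.
\item[$(iii)$] For every $0<\mu<\frac{d+2}2$ there is $L\ge1$ with the following property. If $\gamma(x)\ge\min\{|x-x_0|,a\}$ for some $x_0\in\R^d$ and $a>0$, then $\gamma$ has exponent $\mu$ at all scales $\tau\le a^2/L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\cE_\tau(z)\ge\tau^{-1}\|\nabla z\|\,\|Xz\|$, and $\|Xz\|\ge\|\gamma z\|$ by \eqref{order}. So $(i)$ follows from \eqref{HUP}.

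In case $(ii)$, the set $D_r$ is convex and is contained in a strip of width $2r$. A solenoidal test field in $D_r$ has the form $\nabla^\perp\psi$ with $\psi\in C_c^\infty(D_r)$. By Poincar\'e's inequality in the strip,
$$|\langle z,\nabla^\perp\psi\rangle|\le\|\curl z\|\,\|\psi\|\le\frac{2r}{\pi}\|\nabla z\|\,\|\nabla^\perp\psi\|.$$
Thus, if $z\neq0$, we have $\|P_rz\|\le(r/r_0)\|z\|$ with $r_0=\pi\|z\|/(2\|\nabla z\|)$. Now \eqref{layer} gives
$$\|Xz\|^2\ge\|z\|^2\int_0^{r_0}2r\Big(1-\frac{r^2}{r_0^2}\Big)dr=\frac{r_0^2}{2}\|z\|^2 .$$
This means that $\|\nabla z\|\,\|Xz\|\ge(\pi/\sqrt8)\|z\|^2$.

To prove $(iii)$, we use $\|Xz\|\ge\|\gamma z\|$, translate $x_0$ to the origin, and rescale by $2\sqrt\tau$. It then suffices to show that, if $a$ is large enough, all solenoidal $z\in H^1$ satisfy
$$\|\nabla z\|^2+\big\|\min\{|x|,a\}\,z\big\|^2\ge2\mu\|z\|^2.$$
Suppose that this fails for fields $z_n$ with $\|z_n\|=1$ and for numbers $a_n\to\infty$. The sequence $(z_n)$ is bounded in $H^1$, and $\int_{|x|>r}|z_n|^2\le2\mu/r^2$ for $r\le a_n$. So a subsequence converges in $L^2$ to a solenoidal field $z$ with $\|z\|=1$. By lower semicontinuity, $\|\nabla z\|^2+\||x|z\|^2\le2\mu<d+2$. This contradicts \eqref{HUP}.
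\end{proof}

\section{A monotonicity formula}\label{mono}

From now on $u$ is a weak solution satisfying \eqref{S}, and $b=\kappa u$. We call $t$ a \emph{good time} if it is a Lebesgue point of $u:(-1,0)\to L^2$ and $u(t)\in V(\Omega(t))$. Almost every time is good.

Put $\sigma=d/p\in[0,1)$ and $1/p^*=1/2-1/p$, so that $q=2/(1-\sigma)$. We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{p^*}\le C\|v\|^{1-\sigma}\|\nabla v\|^{\sigma}.
\end{equation}
The sections of $Q$ decrease, and $(u\cdot\nabla)u=\omega\times u+\frac12\nabla|u|^2$. Hence, for good times $\theta'<\theta$ and every $\psi\in V(\Omega(\theta))$,
\begin{equation}\label{weak}
\langle u(\theta)-u(\theta'),\psi\rangle=-\int_{\theta'}^{\theta}\big(\langle\nabla u,\nabla\psi\rangle+\langle\omega\times b,\psi\rangle\big)\,dt .
\end{equation}

\begin{proposition}\label{monot}
Let $s<t$ be good times, let $\tau_1>0$, and put $\tau_2=\tau_1+t-s$. Let $\gamma$ be a level function such that each $\Omega(\theta)$, $s\le\theta\le t$, is one of the sets $\{\gamma<r\}$. Suppose that $\gamma$ has exponent $\mu\ge0$ at all scales in $[\tau_1,\tau_2]$. Then, for $0<\delta<1$,
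\begin{equation}\label{mf}
\Phi_\gamma(\tau_1,u(t))\le\Big(\frac{\tau_1}{\tau_2}\Big)^{(1-\delta)\mu}\exp\Big(C_\delta\int_s^t\|b\|_p^q\,d\theta\Big)\,\Phi_\gamma(\tau_2,u(s)),
\end{equation}
where $C_\delta$ depends only on $\delta$, $d$ and $p$.
\end{proposition}

\begin{proof}
For $s\le\theta\le t$ put $\tau=\tau_1+t-\theta$ and $f(r)=e^{-r^2/8\tau}$, and define
$$M=f(X)^2,\qquad z=f(X)u,\qquad w=Mu,\qquad \lambda=\frac{\|Xz\|}{4\tau}=\|f'(X)u\|.$$
Then $\Phi(\theta):=\Phi_\gamma(\tau,u(\theta))=\|z\|^2$ and $\cE_\tau(z)=\|\nabla z\|^2+\lambda^2$. The operator $M$ is of class $C^1$ in $\theta$ for the operator norm, and $\langle M'u,u\rangle=-4\lambda^2$. By Lemma \ref{comm} and \eqref{H1}, the fields $z(\theta)$ and $w(\theta)$ belong to $V(\Omega(\theta))$ at good times, and $w\in L^\infty(s,t;L^2)\cap L^2(s,t;H^1)$.

\emph{Step 1: the energy inequality.} We take $\theta'=\theta-h$ and $\psi=w(\theta)$ in \eqref{weak}. Since $M(\theta)\ge0$, the left-hand side is at least
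\begin{multline*}
\tfrac12\langle M(\theta)u(\theta),u(\theta)\rangle-\tfrac12\langle M(\theta)u(\theta'),u(\theta')\rangle\\
=\tfrac12\big(\Phi(\theta)-\Phi(\theta')\big)-\tfrac12\big\langle(M(\theta)-M(\theta'))u(\theta'),u(\theta')\big\rangle .
\end{multline*}
We divide by $h$, integrate in $\theta$ against a nonnegative test function, and let $h\to0$. The time averages of $\nabla u$ converge in $L^2_tL^2_x$. By \eqref{GN}, $w\in L^{2/\sigma}_tL^{p^*}_x$. By \eqref{S}, $\omega\times b$ lies in the Lebesgue space with the conjugate exponents, and its time averages converge there. We obtain, in the sense of distributions on $(s,t)$,
\begin{equation}\label{step1}
\Phi'\le-4\lambda^2-2\langle\nabla u,\nabla w\rangle-2\langle\omega\times b,w\rangle.
\end{equation}

\emph{Step 2: the viscous term.} Fix a good time, and let $\Theta$ be given by Lemma \ref{comm} for $v=u$. Writing $f,f'$ for $f(\gamma),f'(\gamma)$, we have
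\begin{equation}\label{curls}
\curl z=f\omega+f'\Theta,\qquad\curl w=f^2\omega+2ff'\Theta,\qquad\|f'\Theta\|\le\lambda.
\end{equation}
Therefore
\begin{equation}\label{step2}
\langle\nabla u,\nabla w\rangle=\langle\omega,\curl w\rangle=\|\curl z\|^2-\|f'\Theta\|^2\ge\|\nabla z\|^2-\lambda^2.
\end{equation}

\emph{Step 3: the convective term.} Put $W=w/f(\gamma)$, a compactly supported field in $H^1$. The functions $1/f(r)$ and $r/f(r)$ are increasing, and $|\nabla(1/f(\gamma))|\le\gamma/(4\tau f(\gamma))$. So \eqref{order}, applied to $w$, gives
$$\|W\|\le\|z\|,\qquad \big\|\,|\nabla(1/f(\gamma))|\,w\big\|\le\lambda.$$
By \eqref{curls},
$$\curl W=\curl z+f'\Theta+\nabla(1/f(\gamma))\times w,\qquad\dv W=\nabla(1/f(\gamma))\cdot w.$$
Hence $\|\nabla W\|\le\|\nabla z\|+3\lambda$. Also $\|f\omega\|\le\|\nabla z\|+\lambda$, again by \eqref{curls}. From \eqref{GN} and Young's inequality we infer
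\begin{equation}\label{step3}
\begin{split}
|\langle\omega\times b,w\rangle|&\le\|f\omega\|\,\|b\|_p\|W\|_{p^*}\le C\|b\|_p\,\cE_\tau(z)^{\frac{1+\sigma}2}\,\Phi^{\frac{1-\sigma}2}\\
&\le\delta\,\cE_\tau(z)+\tfrac12C_\delta\|b\|_p^q\,\Phi .
\end{split}
\end{equation}

Inserting \eqref{step2} and \eqref{step3} in \eqref{step1} and using \eqref{expo}, we arrive at
$$\Phi'\le-2(1-\delta)\cE_\tau(z)+C_\delta\|b\|_p^q\,\Phi\le\Big(-\frac{(1-\delta)\mu}{\tau}+C_\delta\|b\|_p^q\Big)\Phi .$$
Since $s$ and $t$ are Lebesgue points, Gronwall's lemma gives \eqref{mf}.
\end{proof}

\section{Regularity of the vertex}\label{vertex}

In this section we prove Theorem \ref{main}. We fix $0<\alpha<\alpha_0$ and put $\nu=\frac d2+\alpha$. Note that $\nu<\frac{d+2}2$ in all three cases. In case $(c)$ we multiply $\rho$ and $R$ by the same constant, which does not change $Q$, so that $\max_{|x|=1}\rho=1$.

\begin{lemma}\label{morrey}
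For every good time $t\in(-\frac12,0)$ and every $r>0$, we have $\|P_r^\rho u(t)\|\le CNr^\nu$.
\end{lemma}

\begin{proof}
By \eqref{Phi1} it is enough to prove that
\begin{equation}\label{goal}
\Phi_\rho(\tau,u(t))\le CN^2\tau^\nu\qquad\text{for all }\tau>0.
\end{equation}
In cases $(b)$ and $(c)$, Lemma \ref{exponents} shows that $\rho$ has exponent $\mu=\frac d2+\alpha_0>\nu$ at all scales. Then \eqref{goal} follows from Proposition \ref{monot}, applied with $\gamma=\rho$, $\tau_1=\tau$, $(1-\delta)\mu=\nu$ and a good time $s<-\frac34$.

In case $(a)$ we change the level function from scale to scale, so that its small sublevel sets are balls. Fix $\nu<\nu_1<\mu<\frac{d+2}{2}$, define $\delta$ by $(1-\delta)\mu=\nu_1$, and take $L$ from Lemma \ref{exponents}$(iii)$. Choose $\Lambda\ge4K^2$ so large that
$$(K^2/\Lambda)^{\nu_1}\le(2\Lambda)^{-\nu}.$$
By flatness there is $0<\tau_*\le1/(16\Lambda)$ such that
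\begin{equation}\label{flat}
R(-\tau/2)>L\sqrt{2\Lambda\tau}\qquad\text{for }0<\tau\le\tau_*.
\end{equation}
Call a pair $(\tau,\theta)$ \emph{admissible} if $\theta$ is a good time and $\theta\le-\tau/2$.

Let $(\tau,\theta)$ be admissible, with $\tau\le\tau_*$ and $\theta>-\frac34$. Pick $\tau'\in(\Lambda\tau,2\Lambda\tau)$ such that $\theta'=\theta-(\tau'-K^2\tau)$ is a good time. Since $K^2\tau\le\tau'/4$, the pair $(\tau',\theta')$ is admissible. Put
$$a=L\sqrt{2\Lambda\tau},\qquad\gamma(x)=\max\big\{\min\{|x|,a\},\rho(x)\big\}.$$
This is a level function with $\rho\le\gamma\le K\rho$, and it has exponent $\mu$ at all scales up to $\tau'$. For $r>a$ we have $\{\gamma<r\}=\{\rho<r\}$, and $R(\theta)>a$ by \eqref{flat}. So Proposition \ref{monot} applies on $[\theta',\theta]$, with $\tau_1=K^2\tau$ and $\tau_2=\tau'$. Using \eqref{Phi2} before and after it, we get
\begin{equation}\label{onestep}
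\begin{split}
\Phi_\rho(\tau,u(\theta))&\le\Phi_\gamma(K^2\tau,u(\theta))\le\Big(\frac{K^2}{\Lambda}\Big)^{\nu_1}e^{C_\delta\int_{\theta'}^\theta\|b\|_p^q}\,\Phi_\gamma(\tau',u(\theta'))\\
&\le\Big(\frac{\tau}{\tau'}\Big)^{\nu}e^{C_\delta\int_{\theta'}^\theta\|b\|_p^q}\,\Phi_\rho(\tau',u(\theta')).
\end{split}
\end{equation}

Now let $t\in(-\frac12,0)$ be a good time. If $\tau>\tau_*$, then \eqref{goal} follows from \eqref{Phi1}. If $\tau\le\tau_*$, choose a good time $\theta_0$ with $\tau<t-\theta_0<2\tau$, and put $\tau_{(0)}=\tau+t-\theta_0<3\tau$. The pair $(\tau_{(0)},\theta_0)$ is admissible, and Proposition \ref{monot} with $\gamma=\rho$ and exponent $0$ gives
$$\Phi_\rho(\tau,u(t))\le C\,\Phi_\rho(\tau_{(0)},u(\theta_0)).$$
We iterate \eqref{onestep}, obtaining admissible pairs $(\tau_{(j)},\theta_j)$, and we stop at the first $k$ with $\tau_{(k)}>\tau_*$. The scales grow at least by a factor $4$ and never exceed $2\Lambda\tau_*$. So $t-\theta_j\le\sum_{i\le j}\tau_{(i)}\le4\Lambda\tau_*\le\frac14$, and each step is legitimate. The time intervals do not overlap, so the product of the exponential factors is bounded by \eqref{S}. Thus
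$$\Phi_\rho(\tau,u(t))\le C(\tau_{(0)}/\tau_{(k)})^\nu N^2\le CN^2\tau^\nu.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t\in(-\frac14,0)$ be a good time and put $R_0=R(t)$. Since $u(t)=P^\rho_{R_0}u(t)$, Lemma \ref{morrey} gives
\begin{equation}\label{L2}
\|u(t)\|\le CNR_0^{\nu}.
\end{equation}
This bounds the first term in \eqref{decay}.

For the second term, fix $x_0$ with $\rho(x_0)\le R_0/2$, and put
$$a=R_0/4,\qquad\gamma(x)=\max\big\{\min\{|x-x_0|,a\},\ \rho(x)-R_0/2\big\}.$$
By \eqref{rho}, the set $\{\gamma<r\}$ is the ball $B(x_0,r)$ if $r\le a$, and it is $\{\rho<r+R_0/2\}$ if $r>a$. In particular, every $\Omega(\theta)$ with $\theta\le t$ is a sublevel set of $\gamma$. Fix $\mu\in(\nu,\frac{d+2}2)$ and take $L$ from Lemma \ref{exponents}$(iii)$. We may assume $L\ge R(-1)$, so that $\bar\tau:=a^2/L^2<\frac14$.

Let $0<r\le r_0:=\sqrt{\bar\tau}/2$. Choose a good time $s$ such that $\tau_2=r^2+t-s$ lies in $(\bar\tau/2,\bar\tau)$. Then $-\frac12<s<t$. For every $\varrho>0$ we have $\{\gamma<\varrho\}\subseteq\{\rho<\varrho+R_0\}$. So \eqref{Phi} and Lemma \ref{morrey} give
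$$\Phi_\gamma(\tau_2,u(s))\le CN^2\int_0^\infty\frac{\varrho}{2\tau_2}e^{-\varrho^2/4\tau_2}(\varrho+R_0)^{2\nu}d\varrho\le CN^2R_0^{2\nu}.$$
By \eqref{Phi1} and Proposition \ref{monot} with $(1-\delta)\mu=\nu$, it follows that
\begin{equation}\label{ball}
\|P_r^\gamma u(t)\|^2\le C\,(r^2/\tau_2)^\nu\,\Phi_\gamma(\tau_2,u(s))\le CN^2r^{2\nu}.
\end{equation}

Let $\bar u_r$ be the mean value of $u(t)$ on $B(x_0,r)$. In this ball, the field $u(t)-P_r^\gamma u(t)$ has zero curl and zero divergence. It is therefore harmonic, and has the same mean value on $B(x_0,r)$ and on $B(x_0,r/2)$. Hence \eqref{ball} yields
$$|\bar u_r-\bar u_{r/2}|\le Cr^{-d/2}\|P_r^\gamma u(t)\|\le CNr^\alpha\qquad(0<r\le r_0).$$
Since $r_0$ is a fixed multiple of $R_0$, \eqref{L2} gives $|\bar u_{r_0}|\le CNR_0^\alpha$. Summing over dyadic radii, we find $|\bar u_r|\le CNR_0^\alpha$ for $r=2^{-j}r_0$ and all $j$. The Lebesgue differentiation theorem completes the proof.
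\end{proof}

\begin{remark}\label{causal}
The proof of \eqref{decay} at time $t$ only involves earlier times. So the estimate also holds, with the same constant, for a solution that is defined and satisfies \eqref{S} only on an interval $(-1,t^*)$, provided $t<t^*$.
\end{remark}

\section{Estimates up to the lateral boundary}\label{lateral}

Here we assume the hypotheses of Corollary \ref{unif}, so that $\Omega(t)=R(t)G$. Let $\mathbb P$ be the projection onto $H(G)$, and let $A$ be the Stokes operator of $G$. Since $G$ is smooth, $\|v\|_{H^2(G)}\le C\|Av\|$; for this and the other standard facts on strong solutions used below, see \cite{Te}. From the inequality $\|v\|_{W^{1,4}}\le C\|v\|^{1/8}\|v\|_{H^2(G)}^{7/8}$ we then get
\begin{equation}\label{semi}
\|e^{-sA}v\|_{W^{1,4}}\le Cs^{-7/8}\|v\|\qquad(s>0,\ v\in H(G)).
\end{equation}
Recall also that $W^{1,4}\subset L^\infty$.

We set
$$s=\int_{-1}^t\frac{d\theta}{R(\theta)^2},\qquad U(y,s)=R(t)\,u(R(t)y,t),\qquad\beta(s)=R(t)R'(t)=\frac{d}{ds}\log R .$$
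Then $\int\|U\|_p^q\,ds=\int\|u\|_p^q\,dt$, and
\begin{equation}\label{resc}
\partial_sU+AU=\beta\,\mathbb P(U+y\cdot\nabla U)-\kappa\,\mathbb P(U\cdot\nabla U).
\end{equation}
Testing with $U$ and with $AU$, and using \eqref{GN} in $G$, one obtains
\begin{align}
\tfrac{d}{ds}\|U\|^2+2\|\nabla U\|^2&=(2-d)\beta\|U\|^2,\label{en0}\\
\tfrac{d}{ds}\|\nabla U\|^2+\|AU\|^2&\le C\big(\beta^2+\|\kappa U\|_p^q\big)\|\nabla U\|^2.\label{en1}
\end{align}
These computations are justified as in a fixed domain. Indeed, freeze the drift $\kappa U$ in the last term of \eqref{resc}. The resulting linear problem has at most one solution in the energy class, by \eqref{S} and Gronwall's lemma. For data in $V(G)$ it has a strong solution, because the Galerkin approximations by eigenfunctions of $A$ satisfy \eqref{en1}. Since $U(s)\in V(G)$ for a.e.\ $s$, the field $U$ is continuous with values in $V(G)$, and locally square integrable with values in $H^2(G)$, for $s>0$.

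Put $e(s)=\|U(s)\|_{W^{1,4}}$. Duhamel's formula and \eqref{semi} give, for $s>s_1>0$,
\begin{equation}\label{duh}
e(s)\le C\frac{\|U(s_1)\|}{(s-s_1)^{7/8}}+C\int_{s_1}^s\frac{\big(|\beta(s')|+e(s')\big)\|\nabla U(s')\|}{(s-s')^{7/8}}\,ds'.
\end{equation}
By the singular Gronwall lemma \cite[Lemma 7.1.1]{He}, $e$ is locally bounded for $s>0$. By interpolation, $u$ is continuous on $\R^d\times(-1,0)$. Corollary \ref{unif} is now a consequence of the following lemma.

\begin{lemma}\label{W14}
For $0<\alpha<\alpha_0$ there is $t_*<0$, independent of $u$, such that
\begin{equation}\label{sup}
\|u(t)\|_\infty+R(t)^{1-d/4}\|\nabla u(t)\|_4\le CNR(t)^\alpha\qquad(t_*\le t<0).
\end{equation}
The constant $C$ depends on $u$ only through upper bounds for $N$ and for the norm in \eqref{S}.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\alpha+2\eps<\alpha_0$. Let $s_0$ correspond to $t$, and put $R_0=R(t)$ and $h=R_0^{2\eps}$. By \eqref{slow} and the monotonicity of $R$, we have $|\beta(s)|\le CR_0^{-\eps}=Ch^{-1/2}$ for $s\le s_0$. So $\log R$ varies by at most $Ch^{1/2}$ on $J=[s_0-2h,s_0]$. If $t_*$ is close enough to $0$, it follows that $R\le2R_0\le1$ on $J$, and that $J$ corresponds to times in $(-\frac14,t]$.

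Theorem \ref{main}, with exponent $\alpha+2\eps$, gives
$$\|U\|=R^{1-d/2}\|u\|\le\eta:=CNR_0^{1+\alpha+2\eps}\qquad\text{on }J.$$
By \eqref{en0}, $\int_J\|\nabla U\|^2\le C\eta^2$. So $\|\nabla U\|^2\le C\eta^2/h$ at some point of $[s_0-2h,s_0-h]$. Since $\int_J\beta^2\le C$, inequality \eqref{en1} yields
$$\|\nabla U\|\le C\eta h^{-1/2}\le C\qquad\text{on }[s_0-h,s_0].$$
Now \eqref{duh} with $s_1=s_0-h$ becomes
$$e(s)\le C\eta(s-s_1)^{-7/8}+C\int_{s_1}^s(s-s')^{-7/8}e(s')\,ds'\qquad(s_1<s\le s_0).$$
The singular Gronwall lemma gives $e(s_0)\le C\eta h^{-7/8}\le CNR_0^{1+\alpha}$. In the original variables this is \eqref{sup}.
\end{proof}

We also record that small data produce solutions to which our results apply.

\begin{lemma}\label{small}
Suppose that $\alpha_0=1$. For every solenoidal $u_0\in C_c^\infty(\Omega(-1))$ with $\|u_0\|_{H^2}$ small enough, there is a weak solution $u\in C([-1,0);L^2)$ with $u(-1)=u_0$ and
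$$\sup_{-1\le t<0}\big(\|u(t)\|_\infty+\|\nabla u(t)\|_4\big)\le C\|u_0\|_{H^2}.$$
\end{lemma}

\begin{proof}
Equation \eqref{resc} has a local strong solution, which can be continued as long as $\|\nabla U\|$ stays bounded. Let $t^*\le0$ be the supremum of the times $t$ such that the solution exists on $[-1,t]$ and $\|u\|_{L^2(-1,t;L^\infty)}\le1$. On $(-1,t^*)$, condition \eqref{S} holds with $p=\infty$, and \eqref{en0} gives $N\le\|u_0\|$.

Take $t_*$ from Lemma \ref{W14} with $\alpha=\frac12$. On $[t_*,t^*)$ the desired bound follows from \eqref{sup} and Remark \ref{causal}. For $t\le t_*$ the functions $s$, $\beta$ and $1/R$ are bounded. There the bound follows from \eqref{en1} and from \eqref{duh} with $s_1=0$, whose first term can be replaced by $C\|u_0\|_{H^2}$. If $\|u_0\|_{H^2}$ is small, we conclude that $\|u\|_\infty\le\frac12$ and that $\|\nabla u\|$ is bounded on $[-1,t^*)$. This forces $t^*=0$.
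\end{proof}

\section{The Petrovskii-type test for the vorticity}\label{test}

Let $Q$ be given by \eqref{parab}. Since $\varphi'\ge0$, we have $0\le-RR'\le\varphi^2/2$. Moreover $R(t)\le C|t|^{1/4}$, so the growth assumption on $\varphi$ implies \eqref{slow}. Thus Corollary \ref{unif} applies with $\alpha_0=1$, and the first assertion of Theorem \ref{vort} is proved. By Lemma \ref{W14}, the norms $\|u(t)\|_\infty$ and $\|\nabla u(t)\|_4$ are bounded near $t=0$.

Let $(Z_\tau)_{\tau\ge0}$ be the Brownian motion in $\R^{d+2}$ with generator $\Delta$, started at the origin. We use the Dvoretzky--Erd\H{o}s test in the following form (see \cite{DE} and \cite[\S4.12]{IM}). If $I_{d+2}=\infty$, then almost surely $|Z_\tau|>R(-\tau)$ for arbitrarily small $\tau>0$. If $I_{d+2}<\infty$, then almost surely $|Z_\tau|<R(-\tau)$ for all sufficiently small $\tau>0$.

Write $B_r=B(0,r)\subset\R^d$. For $\xi\in\R^{d+2}$ with $0<|\xi|=r\le R(t)$, define
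\begin{equation}\label{m}
m(\xi,t)=\frac1{|B_r|}\int_{B_r}\omega(x,t)\,dx=\frac{d}{r^2|\partial B_r|}\int_{\partial B_r}x\times u(x,t)\,dS,
\end{equation}
and put $m(0,t)=\omega(0,t)$. For $-1<t_1<t<0$, consider the event
$$\cA(t_1,t)=\big\{|Z_\tau|<R(t-\tau)\ \text{ for }0\le\tau\le t-t_1\big\}.$$

\begin{lemma}\label{repr}
For $-1<t_1<t<0$ we have
$$\Big|\omega(0,t)-\mathbf E\big[m(Z_{t-t_1},t_1);\,\cA(t_1,t)\big]\Big|\le C|t_1|^{1/8}\sup_{t_1<\theta<t}\|u(\theta)\|_\infty\|\nabla u(\theta)\|_4 .$$
\end{lemma}

\begin{proof}
Since $u$ is locally bounded, all its spatial derivatives are locally bounded in $Q$, by Serrin's interior regularity theorem \cite{Se}. They are also continuous, because $u$ is. So the equation
$$\partial_t\omega-\Delta\omega=-\kappa\curl(u\cdot\nabla u)$$
holds in the classical sense. By \eqref{m}, the function $m$ is continuous up to the lateral boundary $|\xi|=R(t)$, and it vanishes there.

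Averaging over $B_r$ transforms $\Delta_x$ into $\partial_r^2+\frac{d+1}{r}\partial_r$, which is the radial Laplacian of $\R^{d+2}$. Hence, for $|\xi|<R(t)$,
$$\partial_tm-\Delta_\xi m=F,\qquad F(\xi,t)=-\frac{\kappa d}{r^2|\partial B_r|}\int_{\partial B_r}x\times(u\cdot\nabla u)\,dS .$$
We extend $F$ by zero. By It\^o's formula, the quantity to be estimated is at most $\int_0^{t-t_1}\mathbf E|F(Z_\tau,t-\tau)|\,d\tau$. In polar coordinates, and by H\"older's inequality,
\begin{align*}
\mathbf E|F(Z_\tau,\theta)|&\le C\tau^{-\frac{d+2}2}\|u(\theta)\|_\infty\int_{\R^d}|x|\,e^{-|x|^2/4\tau}\,|\nabla u(x,\theta)|\,dx\\
&\le C\tau^{-\frac12-\frac d8}\|u(\theta)\|_\infty\|\nabla u(\theta)\|_4 .
\end{align*}
Since $\frac12+\frac d8\le\frac78$ and $\tau<1$, integration in $\tau$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vort}]
$(i)$ Fix $t_1$ close to $0$. By the continuity of $R$ and Fatou's lemma,
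$$\limsup_{t\to0}\mathbf P(\cA(t_1,t))\le\mathbf P\big(|Z_\tau|\le R(-\tau)\text{ for }0<\tau<|t_1|\big).$$
The right-hand side is zero by the Dvoretzky--Erd\H{o}s test. The function $m(\cdot,t_1)$ is bounded, so Lemma \ref{repr} gives $\limsup_{t\to0}|\omega(0,t)|\le C|t_1|^{1/8}$, with $C$ independent of $t_1$. It remains to let $t_1\to0$.

$(ii)$ Let $g\in C_c^\infty([0,R(-1)))$ be nonnegative and equal to $1$ near $0$. For small $\delta>0$, let $u$ be the solution given by Lemma \ref{small} with
$$u_0(x)=\delta\,g(|x|)\,e_3\times x .$$
By \eqref{m}, $e_3\cdot m(\xi,-1)=2\delta g(|\xi|)$. As $t_1\to-1$, the field $u(t_1)$ converges to $u_0$ in $L^2$ and is bounded in $W^{1,4}$, so it converges uniformly. Hence
$$e_3\cdot m(\xi,t_1)\ge2\delta g(|\xi|)-o(1)\,|\xi|^{-1}\qquad\text{as }t_1\to-1.$$

Consider the event $\cA=\{|Z_\tau|<R(-\tau)\text{ for }0<\tau\le1\}$. Since $R$ is nonincreasing, $\cA\subseteq\cA(t_1,t)$ for all $t_1<t$. We apply Lemma \ref{repr} and let $t_1\to-1$. Since $\mathbf E|Z_\tau|^{-1}\le C\tau^{-1/2}$, we obtain
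$$e_3\cdot\omega(0,t)\ge2\delta\,\mathbf E\big[g(|Z_{1+t}|);\cA\big]-C\delta^2\qquad(-1<t<0).$$
As $t\to0$, the expectation tends to $c=\mathbf E[g(|Z_1|);\cA]$, which does not depend on $\delta$.

We claim that $c>0$. By the Dvoretzky--Erd\H{o}s test, there is $\tau_0\in(0,1)$ such that, with positive probability, $|Z_\tau|<R(-\tau)$ for $0<\tau\le\tau_0$. From any point of the ball $\{|\xi|<R(-\tau_0)\}$, the motion has a positive probability of remaining in that ball during $[\tau_0,1]$ and of ending where $g=1$. As $R(-\tau)\ge R(-\tau_0)$ for $\tau\ge\tau_0$, the Markov property proves the claim. Therefore
$$\liminf_{t\to0}e_3\cdot\omega(0,t)\ge2c\delta-C\delta^2,$$
which is positive for small $\delta$.
\end{proof}

\begin{remark}
The value $\alpha_0=1$ in Theorem \ref{main} cannot be increased. Indeed, for $\kappa=0$ the field $\omega=\curl u$ solves the heat equation. In the situation of Theorem \ref{vort}$(ii)$, interior estimates then bound $|\omega(0,t)|$, for $t$ near $0$, by $C|t|^{-1/2}$ times the supremum of $|u|$ on $B_{\sqrt{-t}}\times(2t,t)$. If \eqref{decay} held for some $\alpha>1$, we would get $\omega(0,t)\to0$, which is false.
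\end{remark}

\end{document}
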